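\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amscd,amsmath}

\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tcof}{tcof}
\DeclareMathOperator{\colim}{colim}
\newcommand{\cc}{\mathcal}
\newcommand{\bb}{\mathbb}
\newcommand{\KK}{\mathbf K}
\newcommand{\tK}{\widetilde{\mathbf K}}
\newcommand{\nis}{\mathrm{nis}}
\newcommand{\mot}{\mathrm{mot}}
\newcommand{\sheff}{SH^{\mot}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defs}[thm]{Definition}
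\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{K-motives and the nerve of automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Motivic homotopy theory, algebraic $K$-theory, Grayson tower}
\subjclass[2020]{14F42, 19E08, 19D23}

\begin{abstract}
A short proof is given of the theorem of Garkusha and Panin that, over any field, the triangulated category of $K$-motives represents algebraic $K$-theory and realizes the bivariant Grayson spectral sequence. Grayson's fibration theorem, on which the earlier proof rests, is not assumed. It is deduced from an explicit isomorphism of simplicial sets, cofinality and Whitehead's lemma.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Garkusha and Panin~\cite{GP} attach to any field $F$ a triangulated category of $K$-motives, in which the motivic spectral sequence of Grayson~\cite{Gr} comes from a tower of objects. Its transfers are $K$-theory spectra of bimodules, and there are three versions of them, the spectral categories $\cc O_{K^{Gr}}$, $\cc O_{K^\oplus}$, $\cc O_K$. The main result~\cite[8.1, 8.5--8.7]{GP} says that all three are motivically excisive, that there are equivalences
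$$\sheff\cc O_{K^{Gr}}\simeq\sheff\cc O_{K^\oplus}\simeq\sheff\cc O_K,$$
that the motive of the point represents $K$-theory, and that the Grayson tower
$$\cdots\to M_{K^{Gr}}(X)(2)\to M_{K^{Gr}}(X)(1)\to M_{K^{Gr}}(X)$$
gives a strongly convergent spectral sequence from bivariant motivic cohomology to bivariant $K$-theory. In this paper we reprove these statements in the same generality (Theorems~\ref{excisive}, \ref{represent} and~\ref{spectral}).

The central problem is to compute the layers of the tower. In~\cite{GP} this is done by quoting two theorems of Grayson, one on looping a simplicial space degreewise and one on a combinatorial loop space of Quillen's category $S^{-1}S$. The later account~\cite{GP2} relies on the same results. Motivic excision is then deduced in~\cite{GP} from the spectral sequence. We use neither of the two theorems, and we check excision directly.

Our idea is to allow automorphisms which do not commute. For an additive category $\cc A$, let $\cc A_n$ be the category of objects of $\cc A$ with $n$ arbitrary automorphisms. As $n$ varies these form a simplicial category, the \emph{nerve of automorphisms}. Write $\KK$ for direct-sum $K$-theory and $\tK(\cc A_n)$ for the cofiber of $\KK(\cc A)\to\KK(\cc A_n)$. An isomorphism of simplicial sets and cofinality give
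$$|n\mapsto\tK(\cc A_n)|\simeq\tau_{\geq1}\KK(\cc A).$$
Since the automorphisms satisfy no relations, they can be conjugated independently by elementary matrices. This gives
$$\tK(\cc A_n)\simeq\tK(\cc A_1)^n\quad\text{up to $\bb A^1$-homotopy}.$$
So the realization above is the bar construction on $\tK(\cc A_1)$, that is, its suspension. This is Grayson's fibration theorem (Theorem~\ref{grayson}).

We have not met this proof in the literature, but its ingredients have precedents. Paths of elementary matrices go back to Whitehead's lemma and are a standard tool in the subject. The second formula is an algebraic analogue of results of Lawson~\cite{Law} and Ramras~\cite{Ram} on the deformation $K$-theory of free groups and free products. Section~\ref{secexc} shortens known arguments. The henselian decomposition is that of~\cite[5.9]{GP}. The comparison of direct-sum and exact $K$-theory by deforming extensions is due to Grayson~\cite[\S10]{Gr}. The contraction of $\bb A^1$ follows~\cite{RO} and~\cite[5.8]{GP}, and was applied to a different $K$-theoretic spectral category in~\cite{GP1}.

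Only definitions are taken from~\cite{GP}. Besides the foundations of $K$-theory and of $\bb A^1$-homotopy theory, we quote one deep result, which is also quoted there. It is the strict homotopy invariance theorem over perfect fields, and it enters only in the last clause of Theorem~\ref{spectral}.

In what follows $F$ is an arbitrary field, $Sm/F$ consists of the separated smooth $F$-schemes of finite type, and $pt=\spec F$.

\section{Spectral categories and their modules}

In this section we fix notation and list the standard facts that will be used. Cofibers and realizations are always meant in the homotopical sense.

\subsection{Presheaves of spectra}
Let $\cc D$ be the stable $\infty$-category of presheaves of spectra on $Sm/F$, and let $L_\nis$, $L_\mot$ be its Nisnevich and motivic localizations. A presheaf is killed by $L_\nis$ if its homotopy sheaves vanish. If $\pi_iE=0$ for all $i<q$, then by~\cite[3.3.3, 4.3.1]{Mor}
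\begin{equation}\label{vanish}
\pi_i(L_\nis E)(U)=0=\pi_i(L_\mot E)(U)\quad\text{for } i<q-\dim U.
\end{equation}

Put $C_*E=|d\mapsto E(-\times\Delta^d)|$, where $\Delta^d$ is the algebraic $d$-simplex. The functor $C_*$ preserves colimits and connectivity, $C_*E$ is $\bb A^1$-invariant, and $E\to C_*E$ is a motivic equivalence~\cite[\S2.3]{MV}. We call a map $u$ an \emph{$\bb A^1$-equivalence} if $C_*u$ is an equivalence in $\cc D$. Such a map is a motivic equivalence.

\begin{lem}\label{bar}
Let $E_\bullet$ be a simplicial object of $\cc D$ with $E_0\simeq0$. Suppose that the maps $E_n\to E_1^n$ given by the edges $(j-1,j)$ are $\bb A^1$-equivalences. Then so is the inclusion of the $1$-skeleton $\Sigma E_1\to|E_\bullet|$.
\end{lem}

\begin{proof}
Applying $C_*$ and evaluating at a scheme, we may assume that $E_\bullet$ is a simplicial spectrum with $E_n\simeq E_1^n$. Then $\pi_iE_\bullet$ is the nerve of the abelian group $\pi_iE_1$, whose normalized complex is $\pi_iE_1$ in degree one. So the spectral sequence of the skeletal filtration collapses and gives the claim.
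\end{proof}

\subsection{Direct-sum $K$-theory}
Let $\cc A$ be an additive category and $i\cc A$ its groupoid of isomorphisms. Denote by $S^\oplus_k\cc A$ Grayson's additive category of diagrams $M(a,b)$, $0\leq a\leq b\leq k$, with compatible decompositions $M(a,c)\cong M(a,b)\oplus M(b,c)$. The functor $S^\oplus_k\cc A\to\cc A^k$ which records the objects $M(a-1,a)$ is an equivalence. Iterating $S^\oplus$ and Waldhausen's construction $S$, one gets symmetric spectra
$$K^{Gr}(\cc A)_m=|\Ob S^{\oplus,m}\cc A|,\quad\KK(\cc A)_m=|iS^{\oplus,m}\cc A|,\quad K^\oplus(\cc A)_m=|iS^m\cc A|,$$
where in the last case $\cc A$ has the split exact structure. They are classical models of one connective spectrum: the natural maps $K^{Gr}\to\KK\to K^\oplus$ are stable equivalences (see~\cite[\S1.4]{Wal}, \cite[\S4]{Gr}, \cite[IV.7.1]{Wei}). For an exact category, $K$ denotes the Waldhausen spectrum of the given exact structure.

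We work with $\KK$. It is Segal's spectrum~\cite{Seg} of $(i\cc A,\oplus)$, that is, the group completion of $|i\cc A|$, and we write $K_0^\oplus=\pi_0\KK$. It takes natural isomorphisms to coherent homotopies and preserves finite products. In particular $(\Phi\oplus\Psi)_*=\Phi_*+\Psi_*$ on homotopy groups. We also need the \emph{cofinality theorem}~\cite[IV.4.11]{Wei}: if $\cc B\subset\cc A$ is a full additive subcategory and each object of $\cc A$ is a direct summand of an object of $\cc B$, then $\pi_i\KK(\cc B)\cong\pi_i\KK(\cc A)$ for $i\geq1$.

Additive functors between presheaves of additive categories are required to commute with pullbacks up to coherent isomorphism. Two such functors $\cc A\to\cc B$ are \emph{$\bb A^1$-homotopic} if they are isomorphic to the restrictions at $t=0$ and $t=1$ of an additive functor $\cc A\to\cc B(-\times\bb A^1)$. They then induce the same map on $\pi_*C_*\KK$, because $C_*\KK(\cc B)$ is $\bb A^1$-invariant. The pullback of an object $P$ from $U$ to $U\times\bb A^1$ is written $P[t]$.

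\subsection{Modules with transfers}
For $U,X\in Sm/F$ let $\cc P(U,X)$ be the exact category of coherent sheaves on $U\times X$ whose support is finite over $U$ and whose direct image on $U$ is locally free. Tensor product gives a biexact composition, and morphisms of schemes act through their graphs. As in~\cite[\S3]{GP}, we fix a model in which composition is strictly associative and unital and preserves the chosen zero objects. Applying $K^{Gr}$, $K^\oplus$ and $K$ gives spectral categories and spectral functors
$$\cc O_{K^{Gr}}\to\cc O_{K^\oplus}\to\cc O_K.$$

Let $\cc O$ be one of them, and let $\cc{DO}$ be the stable $\infty$-category of right $\cc O$-modules. Its colimits are objectwise. The modules $\cc O(-,U)$ are compact generators, and $[\cc O(-,U)[i],M]=\pi_iM(U)$ by~\cite[Appendix~A]{SS}. Since $\cc O$ is connective, the objectwise truncations $\tau_{\geq n}$, $\tau_{\leq n}$ are defined on modules.

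\begin{defs}[\cite{GP}]
(1) Let $\cc T_{\cc O}\subset\cc{DO}$ be the localizing subcategory generated by the total cofibers of the squares $\cc O(-,Q)$, for $Q$ an elementary Nisnevich square, and by the cofibers of the maps $\cc O(-,X\times\bb A^1)\to\cc O(-,X)$. The triangulated category $\sheff\cc O$ is the homotopy category of $\cc{DO}/\cc T_{\cc O}$. The image of $\cc O(-,X)$ in it is the \emph{motive} $M_{\cc O}(X)$, also written $M_{K^{Gr}}(X)$, $M_{K^\oplus}(X)$ or $M_K(X)$.

(2) $\cc O$ is \emph{motivically excisive} if $L_\mot$ kills the underlying presheaves of these generators. It is \emph{Nisnevich excisive} if $L_\nis$ kills those of the first kind.
\end{defs}

\begin{lem}\label{modules}
If $\cc O$ is motivically excisive, then for every module $M$
$$\sheff\cc O(M_{\cc O}(U)[i],M)\cong\pi_i(L_\mot M)(U),$$
and the motives $M_{\cc O}(U)$ are compact generators of $\sheff\cc O$. In particular, motivic equivalences of underlying presheaves are invertible in $\sheff\cc O$.
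\end{lem}

\begin{proof}
The generators of $\cc T_{\cc O}$ are compact. Hence the quotient is compactly generated by the $M_{\cc O}(U)$, and $M$ fits into a triangle $T\to M\to M'$ with $T\in\cc T_{\cc O}$ and $M'$ right orthogonal to $\cc T_{\cc O}$ (see~\cite{N}). The left side of the formula is $\pi_iM'(U)$. Orthogonality says that the presheaf $M'$ is $\bb A^1$-invariant and takes Nisnevich squares to cartesian squares; also $M'(\emptyset)\simeq0$, because $\cc O(-,\emptyset)\simeq0$. So $M'$ is motivically local. Forgetting transfers preserves colimits, so $L_\mot T\simeq0$ by hypothesis. Therefore $M'\simeq L_\mot M$.
\end{proof}

\section{Motivic excision}\label{secexc}

We begin by comparing the direct-sum and exact $K$-theories of bimodules.

\begin{prop}\label{rees}
For $\cc E=\cc P(-,X)$, the map $\KK(\cc E)\to K(\cc E)$ is an $\bb A^1$-equivalence.
\end{prop}

\begin{proof}
Consider the square
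$$\begin{CD}
\Sigma\KK(\cc E)@>>>|\KK(S_\bullet\cc E)|\\
@VVV@VVV\\
\Sigma K(\cc E)@>>>|K(S_\bullet\cc E)|.
\end{CD}$$
The bottom arrow is an equivalence by~\cite[1.5.3]{Wal}. Both spectra on the right are connective and have zeroth space $|iS_\bullet\cc E|$. This space is connected, and both are $\Omega$-spectra by~\cite[1.4]{Seg} and~\cite[1.5.3]{Wal}. The right arrow is the identity on zeroth spaces, hence an equivalence.

For the top arrow we use Lemma~\ref{bar}. Identify $S_n\cc E$ with the category of admissible filtrations $0=P_0\subset\cdots\subset P_n$. The edges give the functor $\gr:S_n\cc E\to\cc E^n$, which has a section $\sigma$ formed by partial sums. It suffices to show that $\sigma\circ\gr$ is $\bb A^1$-homotopic to the identity. Take the Rees modules
$$R_j=\bigoplus_{m\geq1}t^mP_{\min(m,j)}\subset P_j[t].$$
Since $R_j/R_{j-1}\cong(P_j/P_{j-1})[t]$, they form an admissible filtration in $\cc P(U\times\bb A^1,X)$. The construction is additive and commutes with pullback in $U$. The restriction of $R_j$ at $t=1$ is $P_j$, and at $t=0$ it is $\bigoplus_{m\leq j}P_m/P_{m-1}$. This is the required homotopy.
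\end{proof}

\begin{thm}\label{excisive}
Each of $\cc O_{K^{Gr}}$, $\cc O_{K^\oplus}$, $\cc O_K$ is Nisnevich excisive and motivically excisive.
\end{thm}

\begin{proof}
Let $Q$ be the elementary square given by an open subscheme $U\subset X$ and an \'etale map $\phi:X'\to X$. Put $U'=\phi^{-1}(U)$ and $Z=(X\setminus U)_{\rm red}$, so that $Z'=\phi^{-1}(Z)$ maps isomorphically to $Z$. As $K$-theory commutes with filtered colimits, the stalks of $\cc O(-,X)$ are the $K$-theories of the categories $\cc P(W,X)$, where $W$ is the henselization of a smooth scheme at a point.

A finite $W$-scheme is a disjoint union of henselian local schemes, and a local scheme over $X$ maps into $U$ as soon as its closed point does. Splitting supports accordingly, we get equivalences of exact categories
$$\cc P(W,X)\simeq\cc P(W,U)\times\cc P_Z,\qquad\cc P(W,X')\simeq\cc P(W,U')\times\cc P_{Z'}.$$
Here $\cc P_Z$ consists of the sheaves whose support has all its closed points over $Z$, and likewise for $\cc P_{Z'}$. The functor $\phi_*$ respects these decompositions.

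Let $T\subset W\times X$ be a closed subscheme, finite over $W$, with all closed points over $Z$. By Hensel's lemma $T\to X$ has a unique lift to $X'$, and the lift embeds $T$ in $W\times X'$. Conversely, let $T'\subset W\times X'$ be a closed subscheme, finite over $W$, with all closed points over $Z'$. The map $T'\to W\times X$ is finite, and its fiber over each closed point $y$ of its image is $\spec k(y)$. It is a closed immersion by Nakayama's lemma. So $\phi$ identifies the subschemes of the two kinds. Every finite diagram in $\cc P_Z$ or $\cc P_{Z'}$ lives on one such subscheme, and hence $\phi_*:\cc P_{Z'}\to\cc P_Z$ is an equivalence of exact categories. The total cofiber of $\cc O(-,Q)$ thus has zero stalks, which proves Nisnevich excision.

Next, an object of $\cc P(V,X\times\bb A^1)$ is the same as an object $P$ of $\cc P(V,X)$ with an endomorphism $\theta$. The projection to $X$ forgets $\theta$, and the zero section equips $P$ with $\theta=0$. The functor
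$$(P,\theta)\longmapsto(P[t],t\theta)$$
is an $\bb A^1$-homotopy from $(P,\theta)\mapsto(P,0)$ to the identity. Hence $\cc O(-,X\times\bb A^1)\to\cc O(-,X)$ is an $\bb A^1$-equivalence for $\cc O_{K^{Gr}}$ and $\cc O_{K^\oplus}$. By Proposition~\ref{rees} the same holds for $\cc O_K$.
\end{proof}

\section{The Grayson tower}

Let $\cc C$ be a category. The objects of $\cc C_n$ are the tuples $(P,g_1,\ldots,g_n)$ with $P\in\cc C$ and $g_j\in\Aut(P)$, and its morphisms are the maps which commute with all the $g_j$. No relations are imposed on the $g_j$. The faces and degeneracies of the nerve of $\Aut(P)$ make $\cc C_\bullet$ a simplicial category with $\cc C_0=\cc C$. The inner face $d_k$ replaces $g_k,g_{k+1}$ by $g_{k+1}g_k$.

Let $D\cc C\subset\cc C\times\cc C$ be the full subcategory on the objects $(P,P)$. Its morphisms are thus the pairs of parallel arrows of $\cc C$.

\begin{lem}\label{groupoid}
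For a groupoid $\cc G$ there is a natural isomorphism of simplicial sets
$$\diag N(\cc G_\bullet)\cong N(D\cc G),$$
which restricts on $N\cc G_0$ to the map induced by the diagonal $\cc G\to D\cc G$.
\end{lem}

\begin{proof}
An $n$-simplex on the left is a string $P_0\xrightarrow{u_1}\cdots\xrightarrow{u_n}P_n$ together with $g_1,\ldots,g_n\in\Aut(P_0)$. By transport along the string, we regard each $g_j$ as an automorphism of every $P_k$. Send this simplex to the string in $D\cc G$ whose $k$th arrow is
$$(u_kg_k,\,u_k).$$
The identity $(u_{k+1}g_{k+1})(u_kg_k)=(u_{k+1}u_k)(g_{k+1}g_k)$ gives compatibility with the inner faces. Compatibility with the outer faces and the degeneracies is immediate. A string with arrows $(v_k,u_k)$ has exactly one preimage, given by $g_k=u_k^{-1}v_k$.
\end{proof}

To keep track of transfers, we call a family of additive categories $\cc A(U)$, $U\in Sm/F$, a \emph{$\cc P$-module} if it has a strictly associative and unital biadditive action $\cc P(V,U)\times\cc A(U)\to\cc A(V)$ preserving the chosen zero objects. An example is $\cc P(-,X)$. A $\cc P$-module is a presheaf of additive categories, and $\cc A(U)$ is linear over $\End(1_U)=\Gamma(U,\cc O_U)$, compatibly with pullback. The action makes $K^{Gr}(\cc A)\to\KK(\cc A)$ an equivalence of $\cc O_{K^{Gr}}$-modules.

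If $\cc A$ is a $\cc P$-module, so are $\cc A_n$ and $D\cc A$. We put
$$\tK(\cc A_n)=\cof(\KK(\cc A)\to\KK(\cc A_n)),$$
where the map equips an object with identity automorphisms. Forgetting the automorphisms splits this map.

\begin{prop}\label{realization}
For every $\cc P$-module $\cc A$ there is a natural equivalence of $\cc O_{K^{Gr}}$-modules $|\tK(\cc A_\bullet)|\simeq\tau_{\geq1}\KK(\cc A)$.
\end{prop}

\begin{proof}
Fix $U$, a level $m$ and a multidegree $\mathbf k=(k_1,\ldots,k_m)$, and write $\cc S=S^{\oplus,m}_{\mathbf k}$. A diagram in $\cc A(U)_n$ is a diagram in $\cc A(U)$ with $n$ automorphisms, so $i\cc S(\cc A(U)_n)=(i\cc S\cc A(U))_n$. Lemma~\ref{groupoid} gives
$$\diag N\big(i\cc S(\cc A(U)_\bullet)\big)\cong N\big(iD\cc S\cc A(U)\big)\hookrightarrow N\big(i\cc SD\cc A(U)\big).$$
The inclusion $D\cc S\cc A(U)\subset\cc SD\cc A(U)$ is an equivalence, since both sides map by equivalences to $(D\cc A(U))^{k_1\cdots k_m}$. The simplicial operators, the permutations and the action of simplices of $\cc O_{K^{Gr}}$ are all induced by functors between the groupoids $i\cc S\cc A(U)$, so the displayed maps commute with them. We obtain a level equivalence of modules
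$$|\KK(\cc A_\bullet)|\xrightarrow{\ \sim\ }\KK(D\cc A)$$
under $\KK(\cc A)$. Hence there is a natural map
$$|\tK(\cc A_\bullet)|\simeq\cof\big(\KK(\cc A)\to\KK(D\cc A)\big)\longrightarrow\cof\big(\KK(\cc A)\to\KK(\cc A)^2\big)\simeq\KK(\cc A).$$
Both cofibers are those of diagonal maps, which are split injective. The last equivalence is the difference of the two projections.

The subcategory $D\cc A\subset\cc A\times\cc A$ is cofinal, because $(P,P')\oplus(P',P)\cong(P\oplus P',P\oplus P')$. So our map is an isomorphism on $\pi_i$ for $i\geq1$. The diagonal $\cc A\to D\cc A$ is bijective on isomorphism classes, and hence on $K_0^\oplus$. So the source of our map has $\pi_i=0$ for $i\leq0$.
\end{proof}

\begin{prop}\label{whitehead}
For every $\cc P$-module $\cc A$ the functors $p_j(P,g_1,\ldots,g_n)=(P,g_j)$ induce an $\bb A^1$-equivalence $\tK(\cc A_n)\to\tK(\cc A_1)^n$.
\end{prop}

\begin{proof}
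Let $\iota_j:\cc A_1\to\cc A_n$ put the automorphism in the $j$th place and identities elsewhere. We show that $\sum_j\iota_{j*}$ is inverse to $(p_{1*},\ldots,p_{n*})$ on $\pi_*C_*\tK$. We have $p_j\iota_j=\id$. For $k\neq j$ the functor $p_k\iota_j$ factors through the objects with identity automorphisms, so it induces zero on $\pi_*C_*\tK$. It remains to prove that $\sum_j(\iota_jp_j)_*=\id$.

The functor $\bigoplus_j\iota_jp_j$ takes $(P,g_1,\ldots,g_n)$ to $(P^n,h_1,\ldots,h_n)$, where $h_j$ is $g_j$ on the $j$th summand and the identity on the others. Put $\rho_1=1$, and for $j>1$ let $\rho_j\in GL_n(\bb Z[t])$ act on the coordinates $1,j$ by
$$\begin{pmatrix}1&t\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-t&1\end{pmatrix}\begin{pmatrix}1&t\\0&1\end{pmatrix}.$$
This is the identity at $t=0$ and $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ at $t=1$. Scalar matrices commute with $u[t]^{\oplus n}$ for every morphism $u$. Therefore
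$$(P,g_1,\ldots,g_n)\longmapsto\big(P[t]^n,\ \rho_1h_1\rho_1^{-1},\ldots,\rho_nh_n\rho_n^{-1}\big)$$
is an additive functor $\cc A_n\to\cc A_n(-\times\bb A^1)$. At $t=0$ it is $\bigoplus_j\iota_jp_j$. At $t=1$ all the $g_j$ act on the first summand, and its value is
$$(P,g_1,\ldots,g_n)\oplus(P,1,\ldots,1)^{n-1}.$$
The second term induces zero on $\pi_*C_*\tK$, and the claim follows.
\end{proof}

\begin{thm}[Grayson]\label{grayson}
For every $\cc P$-module $\cc A$ the natural map of $\cc O_{K^{Gr}}$-modules
$$f:\Sigma\tK(\cc A_1)\to|\tK(\cc A_\bullet)|\simeq\tau_{\geq1}\KK(\cc A)$$
is an $\bb A^1$-equivalence.
\end{thm}

\begin{proof}
Apply Lemma~\ref{bar} and Proposition~\ref{whitehead}.
\end{proof}

The tower is obtained by iterating $f$. Fix $X\in Sm/F$ and $q\geq0$. For $I\subset\{1,\ldots,q\}$ let $\cc A^I$ be the $\cc P$-module of objects of $\cc P(-,X)$ with commuting automorphisms indexed by $I$; it is equivalent to $\cc P(-,X\times\bb G_m^I)$. Inserting identity automorphisms makes $I\mapsto\cc A^I$ a cube. We write $\tcof$ for total cofibers and $H$ for Eilenberg--Mac~Lane spectra.

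\begin{defs}
The \emph{Grayson modules} of $X$ are
$$G(X)(q)=\Sigma^q\tcof_I\KK(\cc A^I),\qquad G_0(X)(q)=\Sigma^q\tcof_IHK_0^\oplus(\cc A^I).$$
Truncation gives a map $g_q:G(X)(q)\to G_0(X)(q)$. Since $(\cc A^I)_1=\cc A^{I\cup\{q+1\}}$, the maps $f$ for the $\cc A^I$ give a map $f_{q+1}:G(X)(q+1)\to G(X)(q)$. The maps $f_q$ form the \emph{Grayson tower} over $G(X)(0)\simeq\cc O_{K^{Gr}}(-,X)$.
\end{defs}

These are the modules of~\cite[\S7]{GP}, where the total cofiber is written in Grayson's model $C^\oplus$. Forgetting automorphisms splits the edges of the cube compatibly. Hence $G_0(X)(q)=\Sigma^qH\cc F_{X,q}$, where $\cc F_{X,q}$ is the quotient of $K_0^\oplus(\cc A^{\{1,\ldots,q\}})$ by the images of the other vertices. Both $G(X)(q)$ and $G_0(X)(q)$ have $\pi_i=0$ for $i<q$.

\begin{cor}\label{layers}
The map $f_{q+1}$ lifts to an $\bb A^1$-equivalence of modules from $G(X)(q+1)$ to the fiber of $g_q$.
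\end{cor}

\begin{proof}
The fiber is $\Sigma^q\tcof_I\tau_{\geq1}\KK(\cc A^I)$, and $C_*$ commutes with total cofibers. Now use Theorem~\ref{grayson}.
\end{proof}

In~\cite{GP} the maps of the tower are induced by Grayson's map $\gamma:\tK(\cc A_1)\to\Omega\KK(\cc A)$. The next lemma serves only to match the two constructions.

\begin{lem}\label{compare}
Regarded as natural transformations $\tK(\cc A_1)\to\Omega\KK(\cc A)$ on the $\infty$-category of small additive categories, $f$ and $\gamma$ are homotopic up to sign.
\end{lem}

\begin{proof}
Both are zigzags of natural maps between functors which invert equivalences, so they do define such transformations. On $\pi_0$ both take the class of $(P,g)$ to $\pm[g]\in\pi_1\KK(\cc A)$. Indeed, Lemma~\ref{groupoid} sends $(P,g)$ to the loop $(g,1)$ in $D\cc A$. By its definition, $\gamma$ sends $(P,g)$ to the loop in $S^{-1}S\cc A$ formed by two arrows $(0,0)\to(P,P)$ which differ by $g$.

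The functor $\cc A\mapsto i\cc A_1$ is corepresented by the category $\cc Z$ of finitely generated free $\bb Z[x^{\pm1}]$-modules. The $\infty$-category of additive categories is semiadditive, so a transformation between product-preserving functors from it to spaces is uniquely a map of $E_\infty$-spaces~\cite[\S2]{GGN}. By the universal property of group completion and the Yoneda lemma, a transformation $\KK(\cc A_1)\to\Omega\KK(\cc A)$ is therefore determined up to homotopy by its value on $(\bb Z[x^{\pm1}],x)$ in $\pi_1\KK(\cc Z)$. Since $\tK(\cc A_1)$ is a natural retract of $\KK(\cc A_1)$, the lemma follows.
\end{proof}

Thus the two towers have isomorphic underlying towers of presheaves. Moreover, any module map $\Sigma\tK(\cc A_1)\to\KK(\cc A)$ lifts uniquely to $\tau_{\geq1}\KK(\cc A)$, and being an $\bb A^1$-equivalence depends only on the underlying presheaves. So Corollary~\ref{layers}, and with it everything below, also holds for the maps of~\cite{GP}.

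\section{$K$-motives}

We can now assemble the main results.

\begin{defs}
(1) The images of $G(X)(q)$ and $G_0(X)(q)$ in $\sheff\cc O_{K^{Gr}}$ are denoted by $M_{K^{Gr}}(X)(q)$ and $M_{\cc K_0^\oplus}(X)(q)$.

(2) \emph{Bivariant $K$-theory} and \emph{bivariant motivic cohomology} are
\begin{align*}
K_i(U,X)&=\pi_i\big(L_\nis C_*G(X)(0)\big)(U),\\
H^{p,q}(U,X,\bb Z)&=\pi_{2q-p}\big(L_\nis C_*G_0(X)(q)\big)(U)=H^p_\nis\big(U,(C_*\cc F_{X,q})_\nis[-q]\big).
\end{align*}
Their \emph{$\bb A^1$-local} versions $K_i^{\bb A^1}(U,X)$ and $H^{p,q}_{\bb A^1}(U,X,\bb Z)$ are obtained by replacing $L_\nis C_*$ with $L_\mot$.
\end{defs}

\begin{thm}\label{represent}
Extension of scalars gives equivalences
$$\sheff\cc O_{K^{Gr}}\xrightarrow{\ \sim\ }\sheff\cc O_{K^\oplus}\xrightarrow{\ \sim\ }\sheff\cc O_K$$
of compactly generated triangulated categories. For each of the three spectral categories $\cc O$, all $U,X\in Sm/F$ and all $i\in\bb Z$,
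$$\sheff\cc O(M_{\cc O}(U)[i],M_{\cc O}(X))\cong K_i^{\bb A^1}(U,X).$$
Moreover, $K_i^{\bb A^1}(U,pt)\cong K_i(U,pt)\cong K_i(U)$.
\end{thm}

\begin{proof}
By Proposition~\ref{rees} the maps $\cc O_{K^{Gr}}(-,X)\to\cc O_{K^\oplus}(-,X)\to\cc O_K(-,X)$ are $\bb A^1$-equivalences. Theorem~\ref{excisive} and Lemma~\ref{modules} then give the formula for morphisms. Extension of scalars preserves sums and takes the compact generators $M_{\cc O}(U)$ to the corresponding compact generators. It is bijective on graded morphisms between them by that formula, and so it is an equivalence.

Finally, $\cc P(U,pt)$ is the category of vector bundles on $U$. On $Sm/F$ their $K$-theory is $\bb A^1$-invariant~\cite[\S7]{Q} and satisfies Nisnevich descent~\cite[10.8]{TT}. So $\cc O_K(-,pt)$ is unchanged by $C_*$, $L_\nis$ and $L_\mot$.
\end{proof}

For the last clause of the next theorem we need the strict homotopy invariance theorem of Voevodsky~\cite{Voe}, in the form given by Walker~\cite{Wlk} and Suslin~\cite[\S1]{Sus}. A \emph{$K_0^\oplus$-presheaf} is an additive presheaf on the category with morphism groups $K_0^\oplus(\cc P(U,X))$. The theorem says that if $F$ is perfect and $\cc F$ is a homotopy invariant $K_0^\oplus$-presheaf, then every presheaf $H^n_\nis(-,\cc F_\nis)$ is homotopy invariant.

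\begin{thm}\label{spectral}
Let $U,X\in Sm/F$, and write $[-,-]$ for morphisms in $\sheff\cc O_{K^{Gr}}$.

$(1)$ For each $q\geq0$ there is a triangle in $\sheff\cc O_{K^{Gr}}$
$$M_{K^{Gr}}(X)(q+1)\xrightarrow{f_{q+1}}M_{K^{Gr}}(X)(q)\xrightarrow{g_q}M_{\cc K_0^\oplus}(X)(q)\xrightarrow{+}.$$

$(2)$ These triangles give a strongly convergent spectral sequence
$$E^2_{pq}=[M_{K^{Gr}}(U)[p+q],M_{\cc K_0^\oplus}(X)(q)]\Longrightarrow[M_{K^{Gr}}(U)[p+q],M_{K^{Gr}}(X)].$$
After reindexing, it is the spectral sequence of the tower $L_\mot G(X)(q)$,
$$E_2^{pq}=H_{\bb A^1}^{p-q,-q}(U,X,\bb Z)\Longrightarrow K^{\bb A^1}_{-p-q}(U,X).$$

$(3)$ The tower $L_\nis C_*G(X)(q)$ gives a strongly convergent spectral sequence
$$E_2^{pq}=H^{p-q,-q}(U,X,\bb Z)\Longrightarrow K_{-p-q}(U,X),$$
which maps naturally to that of $(2)$. The map is an isomorphism if $F$ is perfect or $X=pt$.
\end{thm}

\begin{proof}
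Part (1) follows from Corollary~\ref{layers}, Theorem~\ref{excisive} and Lemma~\ref{modules}.

Let $L$ be either $L_\mot$ or $L_\nis C_*$. By Corollary~\ref{layers} there are cofiber sequences of spectra
$$LG(X)(q+1)(U)\to LG(X)(q)(U)\to LG_0(X)(q)(U).$$
By~\eqref{vanish} the group $\pi_i$ of each of them vanishes for $q>i+\dim U$. So the resulting spectral sequence has finitely many nonzero terms in each total degree and converges strongly to $\pi_*LG(X)(0)(U)$. For $L=L_\mot$, Lemma~\ref{modules} identifies its exact couple with the one obtained from the triangles of (1). This proves (2) and the existence of the spectral sequence in (3). The comparison map is induced by $L_\nis C_*\to L_\mot C_*\simeq L_\mot$.

It remains to show, in the two stated cases, that $L_\nis C_*H\cc F_{X,q}$ is $\bb A^1$-invariant. It then equals $L_\mot H\cc F_{X,q}$, so the comparison map is an isomorphism on $E_2$, and by convergence on the abutments as well.

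Suppose that $F$ is perfect. The homology presheaves $h_j$ of the complex $C_*\cc F_{X,q}$ are homotopy invariant. They are $K_0^\oplus$-presheaves, because bimodules can be pulled back to products with $\Delta^d$. Hence the terms $H^n_\nis(-,(h_j)_\nis)$ of the descent spectral sequence are homotopy invariant. It converges because the Nisnevich cohomological dimension is finite, and the claim follows.

Now let $X=pt$, and let $F$ be arbitrary with prime field $F_0$. Every $U\in Sm/F$ is a cofiltered limit of schemes $U_\alpha\in Sm/F_0$ with affine transition maps. The base change $E\mapsto\big(U\mapsto\colim E(U_\alpha)\big)$ commutes with $C_*$ and $L_\nis$ and preserves $\bb A^1$-invariance~\cite[Appendix~A]{Hoy}. The group $\cc F_{pt,q}(U)$ is defined by vector bundles on $U$ with commuting automorphisms, which are data of finite presentation. So $\cc F_{pt,q}$ is the base change of the same presheaf over $F_0$, and $F_0$ is perfect.
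\end{proof}

\begin{rem}
We have sheafified after applying $C_*$, as in~\cite[\S4]{GP2}; this is the complex which occurs in the tower. In~\cite[\S6]{GP} the presheaf $\cc F=\cc F_{X,q}$ is sheafified first. If $F$ is perfect or $X=pt$, the order does not matter. Indeed, $\cc F_\nis$ is again a $K_0^\oplus$-presheaf~\cite[\S1]{Sus}, so the argument just given yields $L_\nis C_*H\cc F_\nis\simeq L_\mot H\cc F_\nis\simeq L_\mot H\cc F$.
\end{rem}

For $X=pt$, Suslin~\cite{Sus} has identified the groups $H^{p,q}(U,pt,\bb Z)$ with Voevodsky's motivic cohomology. With this identification the spectral sequence takes its usual form
$$E_2^{pq}=H_{\cc M}^{p-q,-q}(U,\bb Z)\Longrightarrow K_{-p-q}(U).$$

\section{Concluding remarks}

The proof of Theorem~\ref{grayson} uses no geometry apart from a path from $0$ to $1$. Let $\cc M$ be a simplicial additive category, linear over a connected simplicial ring $R$, and choose an edge $t\in R_1$ from $0$ to $1$. The matrices $\rho_j(\alpha^*t)$, for $\alpha:[d]\to[1]$, give the homotopy of Proposition~\ref{whitehead}, while Proposition~\ref{realization} holds in each degree $d$. We therefore get the cofiber sequence
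$$\Sigma|d\mapsto\tK((\cc M_d)_1)|\to|d\mapsto\KK(\cc M_d)|\to|d\mapsto HK_0^\oplus(\cc M_d)|$$
in the generality of~\cite{Gr}.

The paper~\cite{GP} also establishes auxiliary properties of the model structures on $\cc O$-modules, such as cellularity and properness. They are not needed for the theorems above and have not been reproved here.

\begin{thebibliography}{99}

\bibitem{GP} G. Garkusha, I. Panin, \emph{K-motives of algebraic varieties}, Homology Homotopy Appl. 14(2) (2012), 211--264; arXiv:1108.0375.

\bibitem{GP1} G. Garkusha, I. Panin, \emph{The triangulated category of K-motives $DK_-^{\rm eff}(k)$}, J. K-Theory 14 (2014), 103--137.

\bibitem{GP2} G. Garkusha, I. Panin, \emph{On the motivic spectral sequence}, J. Inst. Math. Jussieu 17 (2018), 137--170.

\bibitem{GGN} D. Gepner, M. Groth, T. Nikolaus, \emph{Universality of multiplicative infinite loop space machines}, Algebr. Geom. Topol. 15 (2015), 3107--3153.

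\bibitem{Gr} D. Grayson, \emph{Weight filtrations via commuting automorphisms}, K-Theory 9 (1995), 139--172.

\bibitem{Hoy} M. Hoyois, \emph{From algebraic cobordism to motivic cohomology}, J. Reine Angew. Math. 702 (2015), 173--226.

\bibitem{Law} T. Lawson, \emph{The Bott cofiber sequence in deformation K-theory and simultaneous similarity in $U(n)$}, Math. Proc. Cambridge Philos. Soc. 146 (2009), 379--393.

\bibitem{Mor} F. Morel, \emph{The stable $\bb A^1$-connectivity theorems}, K-Theory 35 (2005), 1--68.

\bibitem{MV} F. Morel, V. Voevodsky, \emph{$\bb A^1$-homotopy theory of schemes}, Publ. Math. IH\'ES 90 (1999), 45--143.

\bibitem{N} A. Neeman, \emph{The connection between the K-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ecole Norm. Sup. 25 (1992), 547--566.

\bibitem{Q} D. Quillen, \emph{Higher algebraic K-theory I}, Lecture Notes in Math. 341, Springer, 1973, 85--147.

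\bibitem{Ram} D. Ramras, \emph{Excision for deformation K-theory of free products}, Algebr. Geom. Topol. 7 (2007), 2239--2270.

\bibitem{RO} O. R\"ondigs, P. A. {\O}stv{\ae}r, \emph{Modules over motivic cohomology}, Adv. Math. 219 (2008), 689--727.

\bibitem{SS} S. Schwede, B. Shipley, \emph{Stable model categories are categories of modules}, Topology 42 (2003), 103--153.

\bibitem{Seg} G. Segal, \emph{Categories and cohomology theories}, Topology 13 (1974), 293--312.

\bibitem{Sus} A. Suslin, \emph{On the Grayson spectral sequence}, Proc. Steklov Inst. Math. 241 (2003), 202--237.

\bibitem{TT} R. Thomason, T. Trobaugh, \emph{Higher algebraic K-theory of schemes and of derived categories}, The Grothendieck Festschrift III, Birkh\"auser, 1990, 247--435.

\bibitem{Voe} V. Voevodsky, \emph{Cohomological theory of presheaves with transfers}, Cycles, Transfers, and Motivic Homology Theories, Ann. of Math. Stud. 143, Princeton, 2000, 87--137.

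\bibitem{Wal} F. Waldhausen, \emph{Algebraic K-theory of spaces}, Lecture Notes in Math. 1126, Springer, 1985, 318--419.

\bibitem{Wlk} M. Walker, \emph{Motivic complexes and the K-theory of automorphisms}, PhD thesis, University of Illinois at Urbana-Champaign, 1996.

\bibitem{Wei} C. Weibel, \emph{The K-book}, Grad. Stud. Math. 145, Amer. Math. Soc., 2013.

\end{thebibliography}

\end{document}
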